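\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ct}{\widetilde C}
\newcommand{\lmin}{\lambda_{\min}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{Global Convergence of Covariance Matrix Adaptation on Nonconvex Functions by Analyzing the Drift of the Precision Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

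\begin{abstract}
We consider evolution strategies that rank a finite Gaussian sample and update a mean and a full covariance matrix with constant learning rates. The class contains the rank-$\mu$ CMA-ES, xNES, and the analogous update of the precision matrix. The obstacle to a convergence theory on nonconvex functions is that the covariance matrix may collapse before a critical point is reached.

We prove that, with convex ranking weights, selection does not shrink the distribution on average along a direction in which the objective is linear or concave quadratic, whatever function of the other coordinates is added. What remains is a sampling bias of the order of the squared learning rate $\eta^2$. It has the favorable sign for the precision update. For the other two updates it is removed by multiplying the covariance by a constant $1+O(\eta^2)$ at each step. The algorithm then almost surely does not converge to a noncritical point of any $C^1$ function. No bound on the covariance is needed.

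Our main theorem assumes in addition small learning rates and an eigenvalue floor, which turns out to be active only finitely often. It applies to every $C^3$ Morse function that is a Lipschitz perturbation of a positive definite quadratic. From every initial state the algorithm converges almost surely and linearly to a local minimizer. The bound on the rate does not depend on the function, and the covariance learns the inverse Hessian up to a factor that is bounded on average.

Some correction is necessary: we construct a coercive $C^{1,\alpha}$ function on which plain xNES stays away from all critical points with probability arbitrarily close to one.
\end{abstract}

\section{Introduction}

Evolution strategies (ES) minimize a function $f:\R^n\to\R$ by sampling a Gaussian distribution, ranking the samples, and adapting the distribution to the ranking. The variants that adapt a full covariance matrix, such as CMA-ES \cite{hansen} and xNES \cite{xnes}, are intended for nonconvex and ill-conditioned problems. The basic question about them is whether, from an arbitrary start, they find a local minimizer and converge to it linearly. The answer is not obvious. Two other methods that learn a metric, BFGS and Nelder--Mead, can fail to approach any critical point \cite{dai,mckinnon}.

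Chotard and Auger \cite{ca} derived irreducibility and aperiodicity of Markov chains from a deterministic control model, with the linear convergence of xNES with covariance $\sigma^2I$ as the motivating application. This approach led to linear convergence results for step-size adaptive ES on scaling-invariant functions \cite{toure} and for CMA-ES on ellipsoidal functions \cite{gisslerthesis}. It requires a normalized state that is a Markov chain, and this confines it to unimodal objectives.

Less is known for general nonconvex functions. The elitist $(1+1)$-ES without covariance adaptation has a critical limit point and overcomes saddle points \cite{glas20,glas22}. Diouane, Gratton and Vicente \cite{dgv} obtain stationary limit points for a class containing CMA-ES, after adding a sufficient decrease test and assuming that certain limit directions are dense in the sphere. The closest result is due to Gissler \cite{gissler26}: a step-size adaptive ES with small learning rates, started near a nondegenerate local minimizer, converges to it linearly with high probability. That result is local, and its extension to covariance adaptation is left open there. Even for convex objectives, control of the condition number of the covariance matrix is often enforced \cite{aagm} or assumed \cite{kimura}.

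We study the following Markov chain $\theta_k=(m_k,C_k)$ on the set $\Theta$ of pairs formed by a vector and a positive definite matrix. Given $\theta=(m,C)$, let $A=C^{1/2}$ and draw $\lambda\ge2$ independent standard normal vectors $U^1,\dots,U^\lambda$. Let $Z^1,\dots,Z^\lambda$ be the same vectors, sorted so that
\[
f(m+AZ^1)\le\dots\le f(m+AZ^\lambda),
\]
with ties broken by index. Given weights $\beta_i$ and $w_i$, put
\[
\xi=\sum_{i=1}^\lambda\beta_iZ^i,\qquad G=\sum_{i=1}^\lambda w_i\big(Z^i(Z^i)^T-I\big),\qquad M=e^{\gamma}\,\Psi(\eta G).
\]
The next state $\theta'=(m',C')$ is
\begin{equation}\label{eq:algo}
m'=m+\kappa A\xi,\qquad \Ct=AMA,\qquad C'=\Pi_\eps(\Ct).
\end{equation}
Here $\kappa$ and $\eta$ are learning rates, and $\Psi$ is one of
\[
\Psi(X)=I+X\ \text{(rank-$\mu$ CMA)},\qquad \Psi(X)=e^X\ \text{(xNES)},\qquad \Psi(X)=(I-X)^{-1}\ \text{(precision)}.
\]
These are the same natural gradient step written in three parametrizations \cite{igo}. The third is linear in $C^{-1}$; with weights based on function values it appears in \cite{lyu}.

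The parameters $\gamma$ and $\eps$ are safeguards, and $\gamma=\eps=0$ gives the plain algorithms. The factor $e^\gamma$ is a constant \emph{inflation}, a device known from ensemble filtering \cite{anderson}. It preserves affine invariance. The \emph{floor} $\Pi_\eps$ replaces each eigenvalue $t$ of $\Ct$ by
\[
\max\big\{t,\ \eps\min(1,\|\Ct\|)^{3/2}\big\}.
\]
It lets the condition number tend to infinity as the distribution shrinks.

\paragraph{A toy example}
Let $f(x)=x_1+N(x_2,\dots,x_n)$ with $N$ an arbitrary Borel function, for instance a sharp ridge or a rugged landscape. A good algorithm should never stop exploring along $x_1$. The conditional variance of $x_1$ given the other coordinates is $1/(C^{-1})_{11}$. Under the plain precision update, $(C^{-1})_{11}$ is multiplied at each step by $1-\eta\sum_iw_i(\zeta_{(i)}^2-1)$. The $\zeta_{(i)}$ are standard normal variables, sorted after independent noise coming from $N$ has been added. We show that the sum has nonnegative mean for \emph{every} noise distribution if the weights are convex. Hence $(C_k^{-1})_{11}$ is a supermartingale, and the distribution cannot collapse along $x_1$. For CMA and xNES the same holds up to a term of order $\eta^2$ with the wrong sign.

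\paragraph{Summary of main contributions}
Our first contribution is the selection inequality behind this example (Proposition~\ref{pr:selection}). It gives an explicit threshold $\gamma_0$, which is negative for the precision update and $O(\eta^2)$ for the other two. If $\gamma>\gamma_0$, then for all learning rates, and without a floor, the algorithm does not converge to a noncritical point of any $C^1$ function (Theorems~\ref{th:premature} and~\ref{th:bounded}).

The main result is Theorem~\ref{th:global}. If moreover the learning rates are small and $\eps>0$, the algorithm converges almost surely and linearly, from every initial state, to a local minimizer of any Morse function that is quadratic at infinity. The parameters and the bound on the rate do not depend on the function. The floor is needed only to avoid saddle points. To our knowledge this is the first global linear convergence theorem for covariance matrix adaptation on multimodal functions. Theorem~\ref{th:counter} shows that plain xNES is not globally convergent on $C^1$ functions.

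The results have limits. Model \eqref{eq:algo} has no evolution paths and no separate step-size rule. The threshold on the learning rates is not computed. We do not bound the time before the linear regime starts, and the minimizer found need not be global.

Section~\ref{sec:background} recalls the probabilistic tools. Section~\ref{sec:first} introduces the assumptions, the selection inequality and the potentials. Section~\ref{sec:main} contains the main results and Section~\ref{sec:appli} applies them. The longer proofs are in the appendix.

\paragraph{Notations}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\lmin$ for the smallest eigenvalue, $\cond$ for the condition number and $\preceq$ for the order of symmetric matrices. We set $r=\|A\|$ and $\Xi=1+\sum_i|U^i|^2$, and $U$ denotes a standard normal vector. The positive constants $c$ and $K$ may change from line to line. They depend only on $n$ and on the parameters of the algorithm other than $\eps$. Constants $c_f$ and $K_f$ may also depend on $f$ and $\eps$. The objective is always Borel measurable. A \emph{Morse function} is a $C^3$ function whose Hessian is invertible at every critical point.

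\section{Background on Markov Chains and Martingales}\label{sec:background}

The \emph{drift} of a function $V$ is $\Delta V(\theta)=\E_\theta V(\theta')-V(\theta)$. For an adapted process that is not Markov, the same symbol denotes the conditional expected increment. We use four standard facts \cite{hall,mt}.
\begin{itemize}
\item[(M1)] If $D_k$ are martingale differences with $\sum_k\E D_k^2/k^2<\infty$, then $\sum_{j\le k}D_j=o(k)$ almost surely. In particular $V(\theta_k)=\sum_{j<k}\Delta V(\theta_j)+o(k)$ when the increments of $V$ have bounded second moments.
\item[(M2)] If $V$ is bounded below and $\Delta V\le-1$ outside a set, then this set is hit almost surely from every state.
\item[(M3)] Adapted events whose conditional probabilities have an infinite sum occur infinitely often. If $\mathcal E$ is a shift-invariant event, then $\PP_{\theta_k}(\mathcal E)\to\mathbf 1_{\mathcal E}$ almost surely.
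\item[(M4)] A nonnegative supermartingale started at $v$ exceeds $t$ with probability at most $v/t$.
\end{itemize}
We also use an elementary fact about rankings.
\begin{itemize}
\item[(R)] Suppose that two sequences of functions of $U$, after increasing affine normalizations, converge pointwise to the same function $F$, and that $F(U)$ has no atom. Then they rank $U^1,\dots,U^\lambda$ in the same order with probability tending to one.
\end{itemize}

\section{Selection and Potentials: Definitions and First Results}\label{sec:first}

\subsection{Assumptions and the Critical Inflation}

The following condition is assumed throughout.
\begin{itemize}
\item[A1.] The weights satisfy $w_1\ge\dots\ge w_\lambda$, $w_1>w_\lambda$ and $\sum_i|w_i|=1$. They are \emph{convex}: $w_{i-1}-2w_i+w_{i+1}\ge0$ for $1<i<\lambda$. They are nonnegative for CMA and xNES and nonpositive for the precision update. The difference $\beta_i-w_i$ does not depend on $i$, and $\sum_i\beta_i=1$. Finally $\kappa>0$, $0<\eta<1$, $\gamma\ge0$ and $0\le\eps\le1$.
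\end{itemize}
The customary weights, proportional to $\max\{0,\log\frac{\lambda+1}2-\log i\}$, are convex. Equal weights on the best $\mu$ samples, $2\le\mu<\lambda$, are not.

For a permutation $\sigma$ let $G_\sigma=\sum_iw_i(U^{\sigma(i)}(U^{\sigma(i)})^T-I)$. The \emph{critical inflation} is the Gaussian integral
\begin{equation}\label{eq:gamma0}
\gamma_0=\E\max_\sigma\Big[\log\big(v^T\Psi(\eta G_\sigma)^{-1}v\big)+\eta\,v^TG_\sigma v\Big],
\end{equation}
which does not depend on the unit vector $v$. We put $\delta=\gamma-\gamma_0$. Two further conditions are used where stated.
\begin{itemize}
\item[A2.] $\delta>0$.
\item[A3.] $\kappa+\eta+\gamma/\eta+\eps\le c_0$, where $c_0\in(0,1/4]$ depends only on $n$ and the weights. It is fixed in the proofs of Propositions~\ref{pr:descent} and~\ref{pr:control}.
\end{itemize}

\begin{proposition}\label{pr:gamma0}
For the precision update $\gamma_0<0$. For CMA and xNES, $\gamma_0\le\eta^2\,\E[\Xi^2]/(1-\eta)$.
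\end{proposition}

So the precision update satisfies A2 with $\gamma=0$. For the other two, $\gamma=2\E[\Xi^2]\eta^2$ satisfies both A2 and A3 when $\kappa$, $\eta$ and $\eps$ are small.

After one step the chain lies in $\Theta_\eps=\{\theta\in\Theta:\lmin(C)\ge\eps\min(1,\|C\|)^{3/2}\}$, so we take $\Theta_\eps$ as the state space. On it, whatever the ranking,
\begin{equation}\label{eq:sandwich}
|m'-m|\le Kr\,\Xi^{1/2},\qquad e^{-K\Xi}C\preceq\Ct\preceq C'\preceq e^{K\Xi}C .
\end{equation}
Indeed, the spectrum of $G$ lies in $[-1,\Xi]$ for CMA and xNES and in $[-\Xi,1]$ for the precision update, so $\|\log M\|\le K\Xi$. The floor adds at most $\eps\min(1,\|\Ct\|)^{3/2}I\preceq e^{K\Xi}\lmin(C)I$.

\begin{remark}[Change of coordinates]\label{rm:affine}
Replacing $A$ by another matrix with $AA^T=C$, and $AMA$ by $AMA^T$, only rotates the samples. Hence the law of $(m',\Ct)$ is equivariant under affine changes of coordinates. The floor is not equivariant, but \eqref{eq:sandwich} holds with the same $K$ in all affine coordinates.
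\end{remark}

\subsection{A Selection Inequality}

\begin{proposition}[Selection inequality]\label{pr:selection}
Let $\varphi(t)=\varphi_1t+\varphi_2t^2$ with $\varphi_2\le0$. Let $(\zeta_i,N_i)_{i\le\lambda}$ be independent copies of $(\zeta,N)$, where $\zeta$ is standard normal and $N$ is any real random variable independent of $\zeta$. Let $\zeta_{(1)},\dots,\zeta_{(\lambda)}$ be the $\zeta_i$ sorted by increasing $\varphi(\zeta_i)+N_i$. Then
\[
\E\sum_{i=1}^\lambda w_i\big(\zeta_{(i)}^2-1\big)\ge0 .
\]
\end{proposition}

For linear $\varphi$ and $N=0$, the role of convex weights is known from the study of the isotropic natural gradient flow \cite{aah}. The point here is that $N$ is arbitrary.

\begin{proof}
If $\varphi=0$, the ranking is independent of the $\zeta_i$ and the expectation is zero. Otherwise there are almost surely no ties. We may then add a small independent Gaussian variable to $N$ and let its variance tend to zero at the end. So assume that $N$ has a smooth positive density $\pi$, with $\pi$ and $\pi'$ bounded and vanishing at infinity. Let $Y=\varphi(\zeta)+N$, with density $\rho(y)=\E\,\pi(y-\varphi(\zeta))$ and distribution function $F$.

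A sample of value $y$ receives the expected weight $\omega(F(y))$, where
\[
\omega(t)=\sum_{i=1}^\lambda w_i\binom{\lambda-1}{i-1}t^{i-1}(1-t)^{\lambda-i}.
\]
The Bernstein coefficients of $\omega'$ and $\omega''$ are positive multiples of the first and second differences of $(w_i)$. Hence $\omega'\le0$ and $\omega''\ge0$ on $[0,1]$. The expectation in the statement is $\lambda S$, where Gaussian integration by parts gives
\[
S=\E\big[(\zeta^2-1)\,\omega(F(Y))\big]=\int\omega'(F(y))\,\rho(y)\,\E\big[\zeta\varphi'(\zeta)\pi(y-\varphi(\zeta))\big]\,dy .
\]
Put $u(y)=\E[\varphi'(\zeta)\pi(y-\varphi(\zeta))]$. This function is bounded and vanishes at infinity. A second Gaussian integration by parts gives $\E[\zeta\pi(y-\varphi(\zeta))]=-u'(y)$, so $u'$ is integrable.

Since $\varphi'$ is nonincreasing, $\zeta$ and $\varphi'(\zeta)$ have nonpositive covariance under any law of $\zeta$. Under the normal law tilted by $\pi(y-\varphi(\zeta))/\rho(y)$, this reads
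\[
\rho(y)\,\E\big[\zeta\varphi'(\zeta)\pi(y-\varphi(\zeta))\big]\le-u'(y)u(y).
\]
As $\omega'\le0$, we conclude that
\[
S\ge-\int\omega'(F)\,uu'\,dy=\frac12\int\omega''(F)\,\rho\,u^2\,dy\ge0 .\qedhere
\]
\end{proof}

\subsection{Potentials for the Precision Matrix}

For $e\neq0$ let $L_e(C)=\log(e^TC^{-1}e)$. Put $s=1/|A^{-1}e|$ and $v=sA^{-1}e$, a unit vector. Decompose $U=\zeta v+U^\perp$ with $\zeta=v^TU$. Then $\zeta$ and $U^\perp$ are independent, and
\begin{equation}\label{eq:decomp}
m+AU=m+AU^\perp+s\zeta e .
\end{equation}
A \emph{model along $e$} is a function $\varphi(\zeta)+N(U^\perp)$ of $U$, with $\varphi$ as in Proposition~\ref{pr:selection} and $N$ Borel.

\begin{lemma}\label{lm:model}
If the ranking by $f$ agrees with the ranking by some model along $e$ with probability at least $1-t$, then $\Delta L_e\le-\delta+K\sqrt t$.
\end{lemma}

\begin{proof}
Since $C'\succeq\Ct$, we have $L_e(C')-L_e(C)\le\log(v^TM^{-1}v)$. By \eqref{eq:gamma0}, $\Delta L_e\le-\delta-\eta\,\E[v^TGv]$. Under the ranking by the model, $\E[v^TGv]\ge0$ by Proposition~\ref{pr:selection}. Since $\|G\|\le\Xi$, changing the ranking on an event of probability $t$ changes this expectation by at most $K\sqrt t$.
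\end{proof}

Let $L(C)$ be the average of $L_e(C)$ over the unit sphere. If $e^*$ is a unit top eigenvector of $C^{-1}$, then $e^TC^{-1}e\ge\|C^{-1}\|(e^Te^*)^2$. Together with \eqref{eq:sandwich} this gives
\begin{equation}\label{eq:Lbounds}
\log\|C^{-1}\|-K\le L(C)\le\log\|C^{-1}\|,\qquad |L(C')-L(C)|\le K\Xi .
\end{equation}
We say that a function has \emph{thin level sets} if each level set meets each line in a set of one-dimensional measure zero. The next proposition bounds the drift of $L$ in two situations. In the first the gradient is nearly constant across the sample. In the second the covariance is nearly singular.

\begin{proposition}\label{pr:L}
Let $f_j$ be objective functions and $\theta_j=(m_j,A_j^2)$ states, with $r_j=\|A_j\|$. Suppose that one of the following holds for some numbers $t_j>0$.
\begin{itemize}
\item[(i)] The $f_j$ are $C^1$, and $\nabla f_j(m_j+r_jy)/t_j$ converges locally uniformly in $y$ to a constant vector $\ell\ne0$.
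\item[(ii)] $A_j/r_j$ converges to a singular matrix, and $f_j(m_j+r_jy)/t_j$ converges locally uniformly to a continuous function with thin level sets.
\end{itemize}
Then $\limsup_j\Delta L(\theta_j)\le-\delta$, where the drift at $\theta_j$ is computed with the objective $f_j$ and with any rule for $C'$ that satisfies \eqref{eq:sandwich}.
\end{proposition}

Case (i) does not say that the ranking is close to that of a linear function. A thin distribution lying along a level set may be ranked almost entirely by the nonlinear terms. They are absorbed in the noise $N$.

Near a saddle point we replace $L$ by a potential that follows a direction of negative curvature. This is the only place where the floor is essential.

\begin{proposition}\label{pr:Lambda}
Let $f$ be $C^1$ and let $\mathcal S$ be a finite set of critical points. If $\mathcal S$ is not empty, suppose that $\eps>0$, that $f$ is a Morse function and that no point of $\mathcal S$ is a local minimizer. There is a function $\Lambda$ on $\Theta_\eps$ with the following properties.
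\begin{itemize}
\item[(i)] $\Lambda=L$ for $m$ outside a compact set, and everywhere if $\mathcal S$ is empty.
\item[(ii)] $\Lambda(\theta)\ge-\log\|C\|-K_f$ and $|\Lambda(\theta')-\Lambda(\theta)|\le K_f(1+r)^{3/2}\,\Xi^2$.
\item[(iii)] If $\theta_j\to(x,0)$, where $x\in\mathcal S$ or $\nabla f(x)\ne0$, then $\limsup_j\Delta\Lambda(\theta_j)\le-\delta$.
\end{itemize}
\end{proposition}

\subsection{Descent and Accessibility}

On a convex quadratic, the infinite-population algorithm decreases the expected objective value \cite{kimura}. We need a finite-population version with an error term.

\begin{proposition}\label{pr:descent}
Suppose that A3 holds. There is $c_1>0$, depending only on $n$ and the weights, such that for every state and every $a\in\R^n$,
\[
\E\Big[2\kappa\,a^T\xi+2\kappa^2|A\xi|^2+\frac\kappa\eta\tr(\Ct-C)\Big]\le-c_1\kappa\|C\|+4\lambda\kappa\,\E|R(U)|,
\]
where $R(z)=f(m+Az)-f(m)-a^Tz-\frac12z^TCz$.
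\end{proposition}

The last ingredient is a control argument in the manner of \cite{ca} and \cite[Chapter~7]{mt}. Every boundary point $(x,0)$ behaves like a globally attracting state.

\begin{proposition}\label{pr:control}
Suppose that A3 holds. Let $x\in\R^n$, $t>0$, and let $\mathcal K\subset\Theta_\eps$ be compact. There are $k_0$ and $p_0>0$ such that, from every state in $\mathcal K$, the chain enters $\{|m-x|+\|C\|<t\}$ within $k_0$ steps with probability at least $p_0$.
\end{proposition}

\section{Main Results}\label{sec:main}

\subsection{Absence of Premature Convergence}

The two theorems of this subsection hold for all learning rates. We write $\partial f$ for the Clarke subdifferential and $\aff$ for the affine hull. For a $C^1$ function, $0\in\aff\partial f(x)$ means $\nabla f(x)=0$.

\begin{theorem}\label{th:premature}
Let $f$ be locally Lipschitz. Almost surely, if $\theta_k\to(x,0)$ for some $x$ with $0\notin\aff\partial f(x)$, then
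\[
\liminf_{k\to\infty}\frac1k\log\lmin(C_k)\ge\delta .
\]
Under A2, convergence to such a point therefore has probability zero.
\end{theorem}

\begin{proof}
We work on the almost sure event where (M1) holds for $L_e$ for all rational $e\neq0$. Let $x$ be as stated and $0<t<1$. There is $\bar e$ with $g^T\bar e=1$ for all $g\in\partial f(x)$. The map $\partial f$ is compact-valued and upper semicontinuous \cite{clarke}. So there are a ball around $x$ and a basis of rational vectors $e$ near $\bar e$ such that $|g^Te-1|\le t$ for all subgradients $g$ at points of the ball.

Fix such an $e$, use \eqref{eq:decomp} at $\theta_k$, and put $Y=s\zeta+f(m+AU^\perp)$. This is a model along $e$. With conditional probability tending to one, $m+AU$ and $m+AU^\perp$ lie in the ball. Lebourg's mean value theorem \cite{clarke} then gives $|f(m+AU)-Y|\le ts|\zeta|$. For two independent copies, conditioning on the orthogonal components gives
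\begin{equation}\label{eq:anticonc}
\PP(|Y_1-Y_2|\le us)\le u\qquad\text{for all }u>0.
\end{equation}
Also $\PP(t|\zeta_1|+t|\zeta_2|>\sqrt t)\le2\sqrt t$. So the two rankings differ with probability at most $K\sqrt t+o(1)$.

Lemma~\ref{lm:model} and (M1) give $\limsup_kL_e(C_k)/k\le-\delta+Kt^{1/4}$. The norm $\|C^{-1}\|$ is at most a constant times the maximum of $e^TC^{-1}e$ over the basis. Let $t\to0$.
\end{proof}

For plain CMA and xNES, the theorem says that on the way to a noncritical point no eigenvalue can decay at an exponential rate larger than $\gamma_0=O(\eta^2)$. Faster convergence certifies that the limit is critical.

\begin{theorem}\label{th:bounded}
Suppose that A2 holds and that $f$ is $C^1$. Almost surely, if $(\theta_k)$ is bounded, then $C_k\to0$ and some cluster point of $(m_k)$ is critical. If moreover $f$ is a Morse function and $\eps>0$, some cluster point is a local minimizer.
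\end{theorem}

\begin{proof}
If $v$ is a unit top eigenvector of $A$, then $|m'-m|\ge\kappa r\min_\sigma|\sum_i\beta_iv^TU^{\sigma(i)}|$. The law of this minimum does not depend on the state, and it is unbounded because $\sum_i\beta_i=1$. By (M3), a run with $\limsup_k\|C_k\|>0$ is almost surely unbounded.

Fix an integer $R$. For the first claim let $\mathcal S$ be empty. For the second let it consist of the critical points with $|x|\le R$ that are not local minimizers. Consider a run with $C_k\to0$ and $\sup_k|m_k|\le R$ that has no cluster point of the asserted kind. Proposition~\ref{pr:Lambda}(iii) gives $\limsup_k\Delta\Lambda(\theta_k)\le-\delta$. By (M1), applied to the increments at times with $r\le1$, we get $\Lambda(\theta_k)\to-\infty$ almost surely. But $\Lambda(\theta_k)\ge-\log\|C_k\|-K_f\to+\infty$.
\end{proof}

In contrast with \cite{dgv}, there is no sufficient decrease test and no hypothesis on the directions generated by the algorithm.

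\subsection{Linear Convergence}

We call $x^*$ a \emph{regular minimizer} if $f$ is $C^2$ near $x^*$, $\nabla f(x^*)=0$ and $H=\nabla^2f(x^*)$ is positive definite.

\begin{theorem}[Capture by a minimizer]\label{th:local}
Suppose that A2 and A3 hold. There are constants $c_*>0$ and $K_*<\infty$, independent of $f$ and $\eps$, with the following property. Let $x^*$ be a regular minimizer of $f$. Let $\mathcal E(x^*)$ be the event that
\begin{gather}
\limsup_{k\to\infty}\frac1k\log\big(|m_k-x^*|^2+\|C_k\|\big)\le-c_*,\label{eq:rate}\\
\limsup_{k\to\infty}\frac1k\sum_{j<k}\log\cond\big(H^{1/2}C_jH^{1/2}\big)\le K_*,\label{eq:hessian}
\end{gather}
and that the floor is active only finitely often. Then $\PP_\theta(\mathcal E(x^*))\to1$ as $\theta\to(x^*,0)$. Moreover $\mathcal E(x^*)$ holds almost surely on the event that $(x^*,0)$ is a cluster point of $(\theta_k)$.
\end{theorem}

This is a counterpart, for covariance adaptation, of the local theorem of \cite{gissler26}. As there, the proof couples the run with a run on a simpler objective. That paper identifies the exact rate. We obtain only a bound, but it is the same for all Hessians.

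To dispense with the boundedness of the run, we make an assumption on $f$ at infinity.
\begin{itemize}
\item[A4.] $f(x)=\frac12x^TQx+f_0(x)$, where $Q$ is positive definite and $f_0$ is $C^1$ with bounded gradient.
\end{itemize}
Apart from smoothness, this does not restrict $f$ on any bounded set.

\begin{theorem}[Global linear convergence]\label{th:global}
Suppose that A2--A4 hold, and let the initial state be arbitrary.
\begin{itemize}
\item[(i)] If $f$ has thin level sets, or if $\eps>0$, then almost surely
\[
\liminf_{k\to\infty}\big(|\nabla f(m_k)|+\|C_k\|\big)=0 .
\]
If in addition the only critical point is a regular minimizer $x^*$, then $\mathcal E(x^*)$ holds almost surely.
\item[(ii)] If $f$ is a Morse function and $\eps>0$, then almost surely there is a local minimizer $x^*$ of $f$ for which $\mathcal E(x^*)$ holds.
\end{itemize}
\end{theorem}

\begin{proof}
In case (i), let $\mathcal T$ be the set of critical points and let $\mathcal S$ be empty. In case (ii), let $\mathcal T$ be the set of local minimizers and $\mathcal S$ the set of the other critical points. By A4 the critical set is compact, so it is finite in case (ii). In both cases $\mathcal T$ is compact and contains a global minimizer. It suffices to show that for each $t>0$ the chain almost surely hits
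\[
\mathcal O=\{\theta\in\Theta_\eps:\dist(m,\mathcal T)+\|C\|<t\}.
\]
Indeed, $(x,0)$ is then a cluster point for some $x\in\mathcal T$, and Theorem~\ref{th:local} gives the remaining claims.

Let $W=m^TQm+(\kappa/\eta)\tr(QC)$. In coordinates where $Q=I$, apply Proposition~\ref{pr:descent} with $a=Am$. Then $R(z)=f_0(m+Az)-f_0(m)$, so $\E|R(U)|\le K_fr$. The floor adds a bounded amount to $W$. Hence, for a constant $K_1$ depending on $f$,
\[
\Delta W\le K_1-c_f\,r^2 .
\]
Let $V=W+\delta^{-1}(K_1+2)\Lambda$. By Proposition~\ref{pr:Lambda}(ii), $V$ is bounded below. We claim that the set $\{\theta\notin\mathcal O:\Delta V(\theta)>-1\}$ has a compact closure $\mathcal K$ in $\Theta_\eps$.

Suppose not, and take a sequence $\theta_j$ in this set with no subsequence converging in $\Theta_\eps$. Since $\Delta\Lambda\le K_f(1+r)^{3/2}$, the $r_j$ are bounded. Along a subsequence, one of three cases occurs.
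\begin{itemize}
\item $|m_j|\to\infty$. Then $\Delta\Lambda-\Delta L\to0$ by Proposition~\ref{pr:Lambda}(i), (ii) and dominated convergence. Proposition~\ref{pr:L}(i) applies with $t_j=|m_j|$ and $\ell=\lim_jQm_j/|m_j|$.
\item $\theta_j\to(x,0)$. Then $x\notin\mathcal T$ because $\theta_j\notin\mathcal O$, and Proposition~\ref{pr:Lambda}(iii) applies.
\item $\theta_j\to(x,C)$ with $C$ singular and nonzero. This requires $\eps=0$, so $\Lambda=L$ and $f$ has thin level sets. Proposition~\ref{pr:L}(ii) applies with $t_j=1$.
\end{itemize}
In each case $\limsup_j\Delta\Lambda(\theta_j)\le-\delta$. Thus $\limsup_j\Delta V(\theta_j)\le-2$, a contradiction.

By (M2), a run that avoids $\mathcal O$ visits $\mathcal K$ infinitely often. By Proposition~\ref{pr:control}, with any $x\in\mathcal T$, each visit is followed within $k_0$ steps by a visit to $\mathcal O$ with probability at least $p_0$. So $\mathcal O$ is hit almost surely.
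\end{proof}

\subsection{Failure of the Plain Update}

Under a purely random ranking, plain CMA keeps $C$ unbiased and plain xNES keeps $\log\det C$ unbiased. Unbiasedness of this kind is a standard design criterion \cite{hansen}. Neither property protects the smallest eigenvalue, and for xNES we can show that this destroys global convergence.

\begin{theorem}\label{th:counter}
Consider xNES in dimension $n=2$ with $\gamma=\eps=0$ and any learning rates. Let $0<\alpha<1$. There is a function $f$ satisfying A4, with thin level sets and a locally $\alpha$-H\"older gradient, with the following property. For every $t>0$ there is a nonempty open set of initial states from which
\[
\PP\Big(\inf_k|\nabla f(m_k)|\ge\tfrac12\Big)\ge1-t .
\]
\end{theorem}

By affine invariance, every initial state is bad for some affine image of $f$. The proof does not use the signs or the normalization of the weights, so it also covers the zero-sum weights of \cite{xnes}. For small learning rates, Theorem~\ref{th:global}(i) applies to the same $f$ as soon as the inflation of order $\eta^2$ is added.

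We do not know whether plain xNES can fail on a $C^2$ function, or plain CMA on a $C^1$ function. We also do not know whether Theorem~\ref{th:global}(ii) holds with $\eps=0$.

\section{Applications}\label{sec:appli}

\paragraph{Methodology}
Conditions A1--A3 concern only the algorithm. To apply Theorem~\ref{th:global}(ii) to an objective, it is enough to check A4 and the nondegeneracy of the critical points. Since only rankings are used, this may be done after any strictly increasing transformation of the objective.

\subsection{Multimodal Functions}

The Rastrigin function $\sum_i(x_i^2+10-10\cos2\pi x_i)$ satisfies A4. A degenerate critical point would have a coordinate $t$ with $\sin2\pi t=-t/(10\pi)$ and $\cos2\pi t=-1/(20\pi^2)$. This forces $31.41<|t|<31.42$, where $\cos2\pi t<-0.8$. So it is a Morse function. Under A2 and A3 with $\eps>0$, the algorithm converges almost surely and linearly to one of its local minimizers, in every dimension and from every initial state.

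More generally, let $f_0$ be $C^3$ with bounded gradient, for example a regression loss built from $t\mapsto\log(1+t^2)$. By Sard's theorem, $\frac12x^TQx+f_0(x)+u^Tx$ is a Morse function for almost every $u$, and the same conclusion holds.

\subsection{Ridges and Curved Valleys}

Here no floor is needed. On the sharp ridge $f(x)=x_1+d\,|(x_2,\dots,x_n)|$, every subgradient has first coordinate $1$. Under A2, Theorem~\ref{th:premature} excludes convergence to any point, for every $d$ and all learning rates.

The Rosenbrock function $100(x_2-x_1^2)^2+(1-x_1)^2$ does not satisfy A4. Its only critical point is a regular minimizer. Under A2 and A3, Theorems~\ref{th:bounded} and~\ref{th:local} show that almost every bounded run converges linearly to it. By Proposition~\ref{pr:control} and Theorem~\ref{th:local}, such runs have positive probability from every initial state.

\section{Appendix}

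\subsubsection*{Proof of Proposition~\ref{pr:gamma0}}

Fix the samples and $\sigma$. Let $T$ take the eigenvalues of $\eta G_\sigma$, with probabilities equal to the squared coordinates of $v$ in an orthonormal eigenbasis. Write $\langle\cdot\rangle$ for the corresponding average. Then $|T|\le\eta\Xi$, and the bracket in \eqref{eq:gamma0} is $\log\langle1/\Psi(T)\rangle+\langle T\rangle$.

For the precision update it equals $\log(1-\langle T\rangle)+\langle T\rangle$. This is almost surely negative, since $\langle T\rangle=\eta v^TG_\sigma v$ is a nonconstant polynomial in the samples. For xNES it is at most $\eta^2\Xi^2/2$ by Hoeffding's lemma. For CMA, $\log y\le y-1$ bounds it by $\langle T^2/(1+T)\rangle\le\eta^2\Xi^2/(1-\eta)$. \qed

\subsubsection*{Proof of Proposition~\ref{pr:L}}

We have $\Delta L_e\le K$ for all $e$. By Fatou's lemma and Lemma~\ref{lm:model}, it suffices to find, for almost every unit vector $e$, models along $e$ whose rankings agree with those of $f_j$ with probability tending to one. Use \eqref{eq:decomp} at $\theta_j$ and put $N_j=f_j(m_j+A_jU^\perp)$.

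(i) Let $\ell^Te\ne0$. The segment from $m_j+A_jU^\perp$ to $m_j+A_jU$ lies within distance $r_j|U|$ of $m_j$. Hence
\[
f_j(m_j+A_jU)=N_j+t_js_j(\ell^Te)\big(\zeta+o(1)\big),
\]
uniformly for bounded $U$. The model $N_j+t_js_j(\ell^Te)\zeta$ satisfies \eqref{eq:anticonc} with $t_js_j|\ell^Te|$ in place of $s$. So the error changes the ranking with probability tending to zero.

(ii) Let $A_\infty$ and $f_\infty$ be the limits, and let $e$ lie outside the range of $A_\infty$. Then $s_j/r_j\to0$. Otherwise $r_jA_j^{-1}e$ would be bounded along a subsequence, and $e=(A_j/r_j)(r_jA_j^{-1}e)$ would lie in that range. Therefore $f_j(m_j+A_jU)/t_j$ and $N_j/t_j$ both converge to $f_\infty(A_\infty U)$. As $\|A_\infty\|=1$ and $f_\infty$ has thin level sets, this variable has no atom, by Fubini's theorem. By (R), the model $N_j$, with $\varphi=0$, has the required property. \qed

\subsubsection*{Proof of Proposition~\ref{pr:Lambda}}

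If $\mathcal S$ is empty, take $\Lambda=L$ and use \eqref{eq:Lbounds} and Proposition~\ref{pr:L}(i). Otherwise let $\mathcal S=\{x_1,\dots,x_l\}$ and $H_i=\nabla^2f(x_i)$. Each $H_i$ has a negative eigenvalue. Define
\[
L^i(C)=\min\{L_e(C):e^TH_ie=-1\}=-\log|\lmin(AH_iA)| .
\]
For a minimizing $e$, the vector $v$ is an eigenvector of $AH_iA$ with a negative eigenvalue. We have
\begin{equation}\label{eq:Li}
-\log\|C\|-K_f\le L^i(C)\le\log\|C^{-1}\|+K_f,\qquad|L^i(C')-L^i(C)|\le K\Xi .
\end{equation}

\emph{Drift of $L^i$.} Let $\theta_j\to(x,0)$, where $x=x_i$ or $\nabla f(x)\ne0$. We show that $\limsup_j\Delta L^i(\theta_j)\le-\delta$, dropping the index $j$ from the notation. If $e$ is minimizing at $\theta$, then $\Delta L^i\le\Delta L_e$. The polynomial
\[
p(z)=\nabla f(m)^TAz+\tfrac12z^TAH_iAz
\]
is a model along $e$, because $v$ is an eigenvector with a negative eigenvalue. By Taylor's formula, for bounded $z$,
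\[
f(m+Az)-f(m)-p(z)=O\big(r^2(|m-x_i|+r)\big).
\]
In both cases $|\nabla f(m)|\ge c_f|m-x_i|$ for large $j$. The floor gives $\lmin(A)\ge\sqrt\eps\,r^{3/2}$, and $H_i$ is invertible. So the size of $p$ satisfies
\[
|A\nabla f(m)|+\|AH_iA\|\ge c_f\,\lmin(A)\,(|m-x_i|+r)\ge c_f\,r^{3/2}(|m-x_i|+r).
\]
Divide by this size. The Taylor remainder becomes $O(r^{1/2})$. Every subsequence has a further subsequence along which the normalized $p$ converges to a nonconstant polynomial. Now apply (R) and Lemma~\ref{lm:model}.

\emph{Patching.} Choose Lipschitz functions $\chi_1,\dots,\chi_l$ with values in $[0,1]$ and disjoint compact supports, such that $\chi_i=1$ near $x_i$. Put $\chi_0=1-\sum_{i\ge1}\chi_i$, $L^0=L$ and $\Lambda(m,C)=\sum_{i\ge0}\chi_i(m)L^i(C)$. Then
\[
\Lambda(\theta')-\Lambda(\theta)=\sum_{i\ge0}\chi_i(m)\big(L^i(C')-L^i(C)\big)+\sum_{i\ge1}\big(\chi_i(m')-\chi_i(m)\big)\big(L^i(C')-L(C')\big).
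\]
On $\Theta_\eps$ we have $\log\cond(C)\le K_f(1+|\log r|)$. By \eqref{eq:sandwich}, \eqref{eq:Lbounds} and \eqref{eq:Li}, the second sum is at most $K_f\,r(1+|\log r|)\,\Xi^2$ in absolute value. This proves (i) and (ii).

In (iii) the second sum has vanishing expectation. If $x=x_i$, the first sum eventually reduces to its $i$th term. If $\nabla f(x)\ne0$, every $\Delta L^i$, including $\Delta L^0$, has upper limit at most $-\delta$. \qed

\subsubsection*{Proof of Proposition~\ref{pr:descent}}

Let $p(z)=a^Tz+\frac12(z^TCz-\tr C)$ and $\Gamma(a,C)=\E\min_\sigma\sum_iw_i\,p(U^{\sigma(i)})$. Each sum has mean zero. If $(a,C)\ne0$, the sums are not all almost surely equal, because $w_1>w_\lambda$. So $\Gamma(a,C)<0$. The function $\Gamma$ is continuous and positively homogeneous on the space of pairs formed by a vector and a symmetric matrix. Hence $\Gamma(a,C)\le-c_1\|C\|$ for some $c_1>0$.

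The ranking by $f$ is the ranking by $p+R$. By the rearrangement inequality it minimizes $\sum_iw_i(p+R)(U^{\sigma(i)})$ over $\sigma$. Since $\sum_i|w_i|=1$,
\begin{equation}\label{eq:gain}
\E\sum_iw_i\,p(Z^i)\le\Gamma(a,C)+2\,\E\max_i|R(U^i)|\le-c_1\|C\|+2\lambda\,\E|R(U)| .
\end{equation}

For $\eta\le1/4$, all three updates satisfy $\|\Psi(\eta G)-I-\eta G\|\le2\eta^2\Xi^2e^{\Xi/4}$. So for $\gamma\le1$ we have $\E\|M-I-\eta G\|\le K_0(\eta^2+\gamma)$, where $K_0$ depends only on $n$ and the weights. Also $\tr(\Ct-C)=\tr(C(M-I))$, and $\E\xi=\E\sum_iw_iZ^i$ because $\sum_iZ^i$ has mean zero. After enlarging $K_0$, the expectation in the statement is therefore at most
\[
2\kappa\,\E\sum_iw_i\,p(Z^i)+K_0\,\kappa\,(\kappa+\eta+\gamma/\eta)\,\|C\| .
\]
Take $c_0\le c_1/K_0$ and use \eqref{eq:gain}. \qed

\subsubsection*{Proof of Proposition~\ref{pr:control}}

We use controls in which all $\lambda$ samples equal one vector $z$, so that the ranking plays no role. Then $m'=m+\kappa Az$. The new state is a continuous function of $(\theta,Z^1,\dots,Z^\lambda)$, and if all the $U^i$ are near $z$, so are all the $Z^i$. Suppose that finitely many controls lead from $\theta$ into the target set. Then the chain enters that set with probability bounded below from a whole neighborhood of $\theta$. By compactness, it suffices to find such controls for each $\theta$. Note that the floor does not change the norm of $\Ct$.

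For CMA and xNES, one control moves the mean to $x$. The control $z=0$ then keeps it there and multiplies $\|C\|$ by $e^\gamma\Psi(-\eta)\le e^{\gamma-\eta}<1$.

For the precision update, work in an eigenbasis of $C$. A control that moves the mean by $y$ along the $i$th axis keeps $C$ diagonal. Before the floor is applied, it multiplies each diagonal entry by at most $e^\gamma/(1-\eta)\le2$, and it replaces $C_{ii}$ by at most $2\kappa^2C_{ii}^2/(\eta y^2)$.

Call a \emph{round} a sequence of $n$ such moves, one along each axis, each with $|y|\ge R$. Suppose that a round starts with $\|C\|=\nu$, at most the initial norm. During the round the norm is at most $2^n\nu$. Take $c_0\le2^{-2n-1}$, so that the floor level is at most $2^{-n-1}\nu$. If $R$ is large in terms of the initial norm, each entry is at most $2^{-n-1}\nu$ right after its move. The round thus ends with $\|C\|\le\nu/2$. Let the rounds carry the mean alternately to $x+R'(1,\dots,1)$ and to $x$, where $R'=R+|m-x|$. After a large even number of rounds the state is in the target set. \qed

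\subsubsection*{Proof of Theorem~\ref{th:local}}

\emph{Step 1: a nearly spherical objective.} For $\tau\le1/2$, let $\mathcal F_\tau$ be the set of $C^2$ functions $g$ with $g(0)=0$, $\nabla g(0)=0$ and $\|\nabla^2g-I\|\le\tau$ everywhere. Consider an adapted process that follows \eqref{eq:algo} with an objective $g\in\mathcal F_\tau$, except that $C'$ is any matrix satisfying \eqref{eq:sandwich} and, conditionally on the past,
\begin{equation}\label{eq:smallfloor}
\E\tr(C'-\Ct)\le\tfrac14c_1\eta\|C\| .
\end{equation}
Let $W=2g(m)+(\kappa/\eta)\tr C$. It is comparable to $|m|^2+\|C\|$, so \eqref{eq:sandwich} bounds the increments of $\log W$ by $K\Xi$. With $a=A\nabla g(m)$ we have
\[
2g(m')-2g(m)\le2\kappa\,a^T\xi+2\kappa^2|A\xi|^2,\qquad|R(z)|\le\tfrac12\tau\|C\|\,|z|^2 .
\]
If $\tau\le c_1/(8\lambda n)$, Proposition~\ref{pr:descent} and \eqref{eq:smallfloor} give
\begin{equation}\label{eq:Wdrift}
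\Delta W\le-\tfrac12c_1\kappa\|C\| .
\end{equation}

By \eqref{eq:Lbounds} we can choose a constant $K_2$ such that $J=\log W+L+K_2$ satisfies $J\ge\log\cond(C)\ge0$. We claim that there are $\tau>0$ and $J_0$ such that
\begin{equation}\label{eq:Ldrift}
\Delta L\le-\delta/2\qquad\text{whenever }g\in\mathcal F_\tau\text{ and }J\ge J_0 .
\end{equation}
Otherwise there are counterexamples $(g_j,\theta_j)$ with $\tau_j\to0$ and $J(\theta_j)\to\infty$. Pass to a subsequence. If $r_j/|m_j|\to0$, Proposition~\ref{pr:L}(i) applies with $t_j=|m_j|$ and $\ell=\lim_jm_j/|m_j|$. If instead $m_j/r_j\to u$, then $W$ is comparable to $\|C_j\|$, so $\cond(C_j)\to\infty$. Proposition~\ref{pr:L}(ii) then applies with $t_j=r_j^2$ and the limit function $\frac12|u+y|^2$. Both cases are contradictory, which proves \eqref{eq:Ldrift}. We fix $\tau$ so that \eqref{eq:Wdrift} and \eqref{eq:Ldrift} hold.

\emph{Step 2: the rate.} By concavity of the logarithm, $\Delta\log W\le\Delta W/W\le0$. On $\{J\le J_0\}$ we have $W\le K/\|C^{-1}\|\le K\|C\|$, so there $\Delta\log W\le-c$. Also $\Delta L\le K$ everywhere. Hence, for a small constant $t\in(0,1)$, the function $\log W+tL$ has drift at most $-c_*<0$ everywhere. It is at least $(1-t)\log W-K$. By (M1),
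\[
\limsup_k\frac1k\log W(\theta_k)\le-c_*\qquad\text{almost surely.}
\]

\emph{Step 3: the shape.} The increments of $J$ are bounded by $K\Xi$, and $\Delta J\le-\delta/2$ on $\{J\ge J_0\}$. Expanding the powers gives $\Delta(J^l)\le K-cJ^{l-1}$ for $l=2,3$. The case $l=3$ gives $\sum_{j<k}\E J(\theta_j)^2=O(k)$, hence $\sum_{j\ge1}\E J(\theta_j)^2/j^2<\infty$. So (M1) applies to the increments of $J^2$, and almost surely
\[
J(\theta_k)^2+c\sum_{j<k}J(\theta_j)\le Kk+o(k).
\]
Thus the averages of $\log\cond(C_j)$ have upper limit at most a constant $K_*$, and $\log\cond(C_k)=O(\sqrt k)$.

\emph{Step 4: localization.} By Remark~\ref{rm:affine} we may use coordinates in which $x^*=0$ and $H=I$, and we may assume $f(0)=0$. Let $\chi$ be smooth, compactly supported and equal to $1$ on the unit ball. For small $\rho$, the function
\[
g(x)=\tfrac12|x|^2+\chi(x/\rho)\big(f(x)-\tfrac12|x|^2\big)
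\]
belongs to $\mathcal F_\tau$. It equals $f$ on the ball of radius $\rho$. Since $\E\|M\|^{3/2}\le K$ under A3, the floor satisfies $\E\tr(C'-\Ct)\le K_f\|C\|^{3/2}$. So for $\rho$ small enough, \eqref{eq:smallfloor} holds whenever $\|C\|\le\rho^2$.

Run an auxiliary process from the same state $\theta$, with the same samples and the objective $g$. Switch its floor off for good the first time that $\|C_k\|>\rho^2$. Steps 1--3 apply to it. By \eqref{eq:Wdrift}, $W$ is a nonnegative supermartingale and $\sum_k\E\|C_k\|\le KW(\theta)$. By (M4) and Markov's inequality, with probability at least $1-KW(\theta)/\rho^2$ we have at all times
\[
|m|\le\rho/2,\qquad\|C\|\le\rho^2,\qquad\max_i|AU^i|\le\rho/2 .
\]
On this event the two processes coincide, so \eqref{eq:rate} and \eqref{eq:hessian} hold.

In the original coordinates, an active floor at time $k$ with $\|C_k\|\le1$ forces $\cond(C_k)\ge\|C_k\|^{-1/2}$. The right side grows exponentially and the left side does not, so this happens finitely often. Hence $\PP_\theta(\mathcal E(x^*))\to1$ as $\theta\to(x^*,0)$. The event $\mathcal E(x^*)$ is shift-invariant, so the last assertion follows from (M3). \qed

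\subsubsection*{Proof of Theorem~\ref{th:counter}}

Let $q=1+\alpha$ and let $b$ be large, to be fixed in Step 3. Define
\[
f(x,y)=\tfrac12(x^2+y^2)+f_0(x),\qquad f_0(x)=\sum_{j\ge1}b^{-jq}\cos(b^jx).
\]
The derivative $f_0'$ is a Weierstrass function. It is $\alpha$-H\"older, and $|f_0'|\le1/2$ for large $b$. The ripples slow down the contraction along $x$. Meanwhile the selection does not see the other direction, which collapses under the sampling bias. In this proof the constants $K$ and $c$ may depend on $b$ and $\alpha$ unless stated otherwise.

By Remark~\ref{rm:affine} we may use the square root $A=\left(\begin{smallmatrix}a&0\\ \tau a&s\end{smallmatrix}\right)$ of $C$, with $a,s>0$. Write $m=(x,\tau x+h)$. The distribution is concentrated along the line of slope $\tau$ and intercept $h$, with vertical width $s$. With $M=e^{\eta G}$, the update reads
\begin{equation}\label{eq:tri}
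\begin{gathered}
x'=x+\kappa a\xi_1,\qquad a'^2=a^2M_{11},\qquad s'^2=s^2/(M^{-1})_{22},\\
\tau'=\tau+\frac sa\,\frac{M_{12}}{M_{11}},\qquad h'=h+\kappa s\xi_2-(\tau'-\tau)x' .
\end{gathered}
\end{equation}
Call a state \emph{safe} if $|\tau|\le1$ and $|h-3|\le1$. At a safe state $|m|\ge\sqrt2$, so $|\nabla f(m)|\ge1/2$. Let $u(z)=f(z,\tau z+h)$. It is the sum of $f_0$ and a quadratic polynomial. At safe states this polynomial has bounded coefficients and a second derivative in $[1,2]$. The \emph{line ranking} is the ranking of the samples by $u(x+aU_1)$, where $U_1$ is the first coordinate.

\emph{Step 1: level sets.} Uniformly over safe states, for intervals $I$ of length $|I|\le1$,
\begin{equation}\label{eq:rough}
\osc_Iu'\le K|I|^\alpha,\qquad\osc_Iu\ge c|I|^{q},
\end{equation}
where $\osc_I$ denotes the oscillation on $I$. The first bound is the H\"older property. For the second, take the least $j\ge1$ with $4\pi b^{-j}\le|I|$. Form within $I$ the third difference of $u$ with step $\pi b^{-j}$, starting at a multiple of $\pi b^{-j}$. The quadratic part contributes zero, and the $j$th term contributes $\pm8b^{-jq}$. The other terms contribute at most
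\[
8\sum_{i>j}b^{-iq}+\pi^3b^{-jq}\sum_{i<j}b^{-(j-i)(3-q)}\le4b^{-jq}
\]
for large $b$. A third difference is at most $4\osc_Iu$, so $\osc_Iu\ge b^{-jq}\ge c|I|^q$.

Any $C^1$ function that satisfies \eqref{eq:rough} on short intervals has level sets of measure zero. Indeed, suppose that a level set has a density point, let $\iota>0$, and let $I$ be a short enough interval centered at that point. Every subinterval of length $\iota|I|$ meets the level set. By Rolle's theorem, every subinterval of length $3\iota|I|$ contains a zero of the derivative. The oscillation on $I$ is then at most $K(3\iota)^\alpha|I|^q$, which contradicts \eqref{eq:rough} for small $\iota$. This argument applies to $f$ on every nonvertical line, and on vertical lines $f$ is a nonconstant quadratic. So $f$ has thin level sets.

\emph{Step 2: scales at which the ripples act as noise.} Let $\nu=(1-\alpha)/6$, and call the intervals $[b^{\nu-j},b^{2\nu-j}]$, $j\ge1$, \emph{windows}. We claim that, under the line ranking,
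\begin{equation}\label{eq:window}
\E\,G_{11}\ge-o(1)\quad\text{as }b\to\infty,\quad\text{uniformly over safe states with $a$ in a window.}
\end{equation}
Let $a$ lie in the $j$th window. The quadratic part of $u$ and the terms $i<j$ together have a second derivative of modulus at most $4b^{(j-1)(2-q)}$. Moreover $b^{jq}a^2b^{(j-1)(2-q)}\le b^{-2\nu}$. So, for some reals $c'$, $c''$ and $\phi$,
\[
b^{jq}u(x+az)=c'+c''z+\cos(\Omega z+\phi)+O\big(b^{-2\nu}z^2+b^{-q}\big),\qquad\Omega=ab^j\ge b^\nu,
\]
with an absolute implied constant.

Take any sequence of such states with $b\to\infty$. By the Riemann--Lebesgue lemma, $(U_1,\ \Omega U_1+\phi\bmod2\pi)$ converges in law to $(\zeta,\Phi)$, with $\Phi$ uniform and independent of $\zeta$. Subtract $c'$, divide by $1+|c''|$ and pass to a subsequence. The sample values then converge in law, jointly with $U_1$, to $\varphi_1\zeta+(1-|\varphi_1|)\cos\Phi$ for some $\varphi_1\in[-1,1]$. This variable has no atom. By uniform integrability, $\E\,G_{11}$ converges to the expectation in Proposition~\ref{pr:selection}, which is nonnegative. This proves \eqref{eq:window}.

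\emph{Step 3: drifts under the line ranking.} This ranking is independent of the second coordinates of the samples, so $\E\,G_{22}=0$. By \eqref{eq:tri},
\[
\E\log\frac{s'}s\le-\frac12\,\E\min_\sigma\big[\log(e^{-\eta G_\sigma})_{22}+\eta(G_\sigma)_{22}\big]=:-4d .
\]
Almost surely $(G_\sigma)_{12}\ne0$, so the bracket is positive by the strict Jensen inequality. Thus $d>0$, and $d$ does not depend on $b$. Jensen's inequality also gives
\begin{equation}\label{eq:alower}
\log(a'/a)\ge\tfrac12\eta\,G_{11}.
\end{equation}

Choose a nondecreasing $C^2$ function $\psi$ such that $\psi(\log a)$ is zero above the first window, is constant between windows, and increases by $q\log b$ across each window. The windows have logarithmic length $\nu\log b$. So we can arrange $0\le\psi'\le K_\alpha$ and $|\psi''|\le K_\alpha/\log b$, where $K_\alpha$ depends only on $\alpha$. By \eqref{eq:window}, \eqref{eq:alower} and Taylor's formula, the drift of $\psi(\log a)$ is at least $-d$ once $b$ is large. We now fix $b$. Then $e^{\psi(\log a)}$ is comparable to $\min(1,a)^q$. Define
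\[
X=\log s-\psi(\log a),\qquad Y=\log s-\log a+\log(a+|x|).
\]
Both have increments bounded by $K\Xi$, and $\Delta X\le-3d$ at safe states.

Call a state \emph{far} if $|x|\ge R(1+a)$. At safe far states, $u(x+az)-u(x)$ is a nonzero multiple of $z+O((|z|+z^2)/R)$. By (R), Proposition~\ref{pr:selection} and \eqref{eq:alower}, the drift of $\log a$ is at least $-o(1)$ as $R\to\infty$. The drift of $\log(a+|x|)$ is at most $\E\log(1+e^{K\Xi}/R)=o(1)$. Fix $R$ so that $\Delta Y\le-3d$ at safe far states. At states that are not far,
\begin{equation}\label{eq:near}
e^Y\le Ks/\min(1,a)\le Ke^X .
\end{equation}

\emph{Step 4: the true ranking.} We claim that along any sequence of safe states with $X\to-\infty$, the true ranking agrees with the line ranking with probability tending to one. For fixed $U$,
\[
f(m+AU)-u(x+aU_1)=O\big(s(1+|x|+a)\big),
\]
and $s/\min(1,a)^q\to0$. By passing to subsequences it suffices to treat two cases.

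If $|x|+a\to\infty$, divide by $a(|x|+a)$. The error tends to zero. Since $f_0$ is Lipschitz, the normalized $u(x+az)-u(x)$ converges along a subsequence to a nonconstant polynomial.

If $|x|+a$ is bounded, divide by $a^q$. The error again tends to zero. The functions $\hat u(z)=(u(x+az)-u(x))/a^q$ satisfy \eqref{eq:rough} on intervals up to a fixed length. If $\hat u'(0)$ is bounded, the Arzel\`a--Ascoli theorem gives a subsequential $C^1$ limit. It satisfies \eqref{eq:rough}, so it has null level sets by Step 1. If $|\hat u'(0)|\to\infty$, then $\hat u/|\hat u'(0)|$ converges along a subsequence to $\pm z$.

In all cases (R) proves the claim. Hence there is $X_0$ such that, on the set $\mathcal G$ of safe states with $X\le X_0$, the true drifts satisfy $\Delta X\le-2d$, and $\Delta Y\le-2d$ at far states.

\emph{Step 5: conclusion.} Since $\Xi$ has an exponential moment, there is a small $\vartheta>0$ such that on $\mathcal G$ we have $\E e^{\vartheta(X'-X)}\le1-\vartheta d$ and $\E e^{\vartheta(Y'-Y)}\le2$, and at far states of $\mathcal G$ also $\E e^{\vartheta(Y'-Y)}\le1-\vartheta d$. By \eqref{eq:near}, for a small $\iota>0$ the function $V=e^{\vartheta X}+\iota e^{\vartheta Y}$ satisfies
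\[
\E\,V(\theta')\le\varrho\,V(\theta)\quad\text{on }\mathcal G,\qquad\varrho=1-\vartheta d/2 .
\]
Let $T$ be the exit time from $\mathcal G$. By (M4), with probability at least $1-t/2$ we have $V(\theta_k)\le(2/t)\varrho^kV(\theta_0)$ for all $k\le T$. With probability at least $1-t/2$, the variable $\Xi$ at step $k$ is at most $K_t\log(k+2)$ for all $k$, where $K_t$ depends on $t$. By \eqref{eq:tri},
\[
|\tau'-\tau|+|h'-h|\le e^{K\Xi}(e^X+e^Y)\le e^{K\Xi}\,V^{1/\vartheta}.
\]
On the two events, the total variation of $(\tau,h)$ up to time $T$ is therefore at most $K'_tV(\theta_0)^{1/\vartheta}$ for some $K_t'$.

Start with $|\tau|<1/2$, $|h-3|<1/2$ and $V(\theta_0)$ small, which holds when $s$ is small. Then on the two events none of the three inequalities defining $\mathcal G$ can fail at time $T$. So $T=\infty$, and $|\nabla f(m_k)|\ge1/2$ for all $k$. \qed

\begin{thebibliography}{99}
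\small

\bibitem{aagm} Y. Akimoto, A. Auger, T. Glasmachers and D. Morinaga. Global linear convergence of evolution strategies on more than smooth strongly convex functions. \emph{SIAM J. Optim.} 32, 2022.

\bibitem{aah} Y. Akimoto, A. Auger and N. Hansen. Convergence of the continuous time trajectories of isotropic evolution strategies on monotonic $C^2$-composite functions. \emph{PPSN XII}, 2012. arXiv:1206.4968.

\bibitem{anderson} J. L. Anderson and S. L. Anderson. A Monte Carlo implementation of the nonlinear filtering problem to produce ensemble assimilations and forecasts. \emph{Monthly Weather Review} 127, 1999.

\bibitem{ca} A. Chotard and A. Auger. Verifiable conditions for the irreducibility and aperiodicity of Markov chains by analyzing underlying deterministic models. \emph{Bernoulli} 25, 2019.

\bibitem{clarke} F. H. Clarke. \emph{Optimization and Nonsmooth Analysis}. Wiley, 1983.

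\bibitem{dai} Y.-H. Dai. Convergence properties of the BFGS algorithm. \emph{SIAM J. Optim.} 13, 2002.

\bibitem{dgv} Y. Diouane, S. Gratton and L. N. Vicente. Globally convergent evolution strategies. \emph{Math. Program.} 152, 2015.

\bibitem{gisslerthesis} A. Gissler. \emph{Linear convergence of evolution strategies with covariance matrix adaptation}. PhD thesis, Institut Polytechnique de Paris, 2024.

\bibitem{gissler26} A. Gissler. Linear convergence of evolution strategies to local minima by coupling with quadratic models. arXiv:2611.32263, 2026.

\bibitem{glas20} T. Glasmachers. Global convergence of the $(1+1)$ evolution strategy to a critical point. \emph{Evol. Comput.} 28, 2020.

\bibitem{glas22} T. Glasmachers. The $(1+1)$-ES reliably overcomes saddle points. \emph{PPSN XVII}, 2022.

\bibitem{xnes} T. Glasmachers, T. Schaul, Y. Sun, D. Wierstra and J. Schmidhuber. Exponential natural evolution strategies. \emph{GECCO}, 2010.

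\bibitem{hall} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem{hansen} N. Hansen. The CMA evolution strategy: a tutorial. arXiv:1604.00772, 2016.

\bibitem{kimura} R. Kimura and Y. Akimoto. Beyond IGO-flow: toward convergence analysis of IGO in continuous spaces. arXiv:2606.17523, 2026.

\bibitem{lyu} Y. Lyu and I. W. Tsang. Black-box optimizer with stochastic implicit natural gradient. \emph{ECML PKDD}, 2021.

\bibitem{mckinnon} K. I. M. McKinnon. Convergence of the Nelder--Mead simplex method to a nonstationary point. \emph{SIAM J. Optim.} 9, 1998.

\bibitem{mt} S. P. Meyn and R. L. Tweedie. \emph{Markov Chains and Stochastic Stability}. Second edition, Cambridge University Press, 2009.

\bibitem{igo} Y. Ollivier, L. Arnold, A. Auger and N. Hansen. Information-geometric optimization algorithms: a unifying picture via invariance principles. \emph{J. Mach. Learn. Res.} 18, 2017.

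\bibitem{toure} C. Tour\'e, A. Auger and N. Hansen. Global linear convergence of evolution strategies with recombination on scaling-invariant functions. \emph{J. Global Optim.} 86, 2023.

\end{thebibliography}

\end{document}
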